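\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Lap}{\operatorname{Lap}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\SVT}{\textsf{SVT}}

\title{Continual Release of Densest Subgraphs:\\A Short Proof via Geometric Thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

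\begin{document}
\maketitle

\begin{abstract}
Zhou \cite{Zho25} gave a black-box reduction from edge-private continual release of densest subgraphs, on insertion-only streams, to the static private problem. For constant accuracy and privacy parameters it yields $O(\log n)$ additive error in $O(n\log n)$ space. We give a short proof of this theorem at full strength, using a simpler algorithm. The algorithm stores one sample of the edges. Whenever the sample becomes too dense, it solves the static problem and thins the sample by a fixed factor. Privacy holds because an edge survives a geometrically distributed number of thinnings. Accuracy follows from two threshold comparisons, and one of them also bounds the space. We need no graph densification, no noisy density estimate and no induction over the stream. The argument also removes a factor of $\log(1/\eta)$ from both the error and the space, where $1+\eta$ is the multiplicative loss.
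\end{abstract}

\section{Introduction}

Differential privacy (DP) \cite{DMNS06} limits what the output of an algorithm reveals about one record. For a graph, the record is often a single edge. If the graph grows and an answer is published after every insertion, the guarantee has to cover all the answers jointly. This is the continual release model \cite{DNPR10,CSS11}. If the graph is also large, the algorithm should store far fewer edges than it sees.

Epasto, Liu, Mukherjee, and Zhou \cite{ELMZ25} met both requirements for the densest subgraph problem (DSG). They keep a uniform sample of the edges and rerun a static private algorithm on it only when the optimum has grown noticeably. Their additive error is $O(\log^2 n)$ and their space is $O(n\log^2 n)$. Zhou \cite{Zho25} saved a logarithm in both bounds by observing that the sampling also amplifies privacy.

Zhou's algorithm first overlays a regular graph on the input. It then maintains a noisy estimate of the optimum, which sets the sampling rate, which in turn affects the next estimate. The analysis controls this feedback by an induction over time with three simultaneous invariants. It also needs an epoch-by-epoch calculation with the privacy loss variable and a separate concentration bound for the space.

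We show that the theorem can be proved without these steps. All sampling rates and thresholds can be fixed before the stream begins, and thinning can start at the first update.

\subsection{Our Contributions}

Our contribution is a short proof of the main theorem of \cite{Zho25}, with slightly better bounds.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:informal}
For $\eta,\eps\in(0,1)$, DSG on insertion-only streams admits the following continual release algorithms.
\begin{enumerate}[nosep]
\item An $\eps$-DP $\bigl(2+\eta,\,O(\frac{\log n}{\eps\eta})\bigr)$-approximation in $O(\frac{n\log n}{\eps\eta^2})$ space.
\item For $\delta=1/\mathrm{poly}(n)$, an $(\eps,\delta)$-DP $\bigl(1+\eta,\,O(\frac{\log(n/\eta)}{\eps\eta})\bigr)$-approximation in $O(\frac{n\log(n/\eta)}{\eps\eta^2})$ space.
\end{enumerate}
\end{theorem}

Table~\ref{tab:results} compares these bounds with the earlier ones.

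\begin{table}[ht]
\centering
\caption{Continual release of densest subgraphs, with $\delta=1/\mathrm{poly}(n)$. Constant factors in the additive error and the space are omitted.}
\label{tab:results}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{lcccl}
\toprule
Privacy & Factor & Additive error & Space & Reference\\
\midrule
$\eps$-DP & $2+\eta$ & $\frac{\log n}{\eps\eta}$ & $\frac{n\log n}{\eps\eta^2}$ & Theorem~\ref{thm:informal}\\
$(\eps,\delta)$-DP & $1+\eta$ & $\frac{\log(n/\eta)}{\eps\eta}$ & $\frac{n\log(n/\eta)}{\eps\eta^2}$ & Theorem~\ref{thm:informal}\\
\midrule
$\eps$-DP & $2+\eta$ & $\frac{\log n\log(1/\eta)}{\eps\eta}$ & $\frac{n\log n\log(1/\eta)}{\eps\eta^2}$ & \cite{Zho25}\\
$(\eps,\delta)$-DP & $1+\eta$ & $\frac{\log(n/\eta)\log(1/\eta)}{\eps\eta}$ & $\frac{n\log(n/\eta)\log(1/\eta)}{\eps\eta^2}$ & \cite{Zho25}\\
\midrule
$\eps$-DP & $2+\eta$ & $\frac{\log^2 n}{\eps\eta}$ & $\frac{n\log^2 n}{\eps\eta^2}$ & \cite{ELMZ25}\\
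\bottomrule
\end{tabular}
\end{table}

\subsubsection{Technical Contributions}

\paragraph{A Fixed Schedule.}
We space consecutive thresholds exactly one rescaled error apart. A single identity then serves for both sparse and dense graphs. This replaces densification and the density estimate, and it accounts for the saved $\log(1/\eta)$.

\paragraph{Averaging Once.}
We bound the privacy loss of the whole run with the sampling coins fixed, and only then average over the coins of the one edge that matters. The proof uses basic composition and a geometric series. It does not invoke an amplification theorem.

\paragraph{What Is Borrowed.}
Lazy recomputation on a uniform sample is the framework of \cite{ELMZ25}. Three further ideas come from \cite{Zho25}: choosing the rate inversely to the density, paying for later releases through the falling rate, and resampling an edge when it is inserted again. We use no lemma of either paper. Apart from the static algorithm that the theorem assumes, we cite only basic composition, the sparse vector technique, the Chernoff bound, and the exact algorithm for non-private DSG.

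\section{Technical Overview}

The algorithm proceeds in rounds $i=1,2,\dots$. In round $i$ it holds each edge with probability $q_i=(1+\gamma)^{-i}$, where $\gamma=\Theta(\eta)$. The round ends when a private test reports that the optimum of the sample has reached $q_i\theta_i$, which indicates an optimum of about $\theta_i$ in the graph. The algorithm then computes a new solution and thins the sample.

\subsection{Error Overhead}

Let $\kappa$ bound the additive errors made on the sample. In round $i$ they correspond to errors of $\kappa/q_i$ in the graph, so there is no point in placing thresholds closer together than that. We therefore take $\theta_0=0$ and $\theta_{i+1}=\theta_i+\kappa/q_i$. This recurrence gives
\[
\kappa/q_i=\kappa+\gamma\theta_i .
\]
Thus the rescaled error and the gap to the next threshold both equal an additive $\kappa$ plus a $\gamma$ fraction of the current density. This is the form of error that the theorem permits. Equivalently, the shifted thresholds $\theta_i+\kappa/\gamma$ form a geometric progression, and the shift plays the part that the added edges play in \cite{Zho25}.

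For privacy, an inserted edge stays in the sample for a geometric number $L$ of rounds, with mean $1/\gamma$, and later rounds never see it. A budget of order $\eps\gamma$ per round therefore gives a loss of order $\eps\gamma L$. The exponential moment of this loss is $e^{O(\eps)}$, however many rounds there are.

The order of these steps matters. The privacy proof in \cite{Zho25} conditions on the earlier outputs and then applies amplification to the current epoch. Since the epochs share a sample, the conditioning can bias it. The next example shows that such a step needs further justification. It makes no claim about the privacy of that particular algorithm.

\begin{example}
Suppose a record survives to round $i$ with probability $2^{-i}$, and each round reports by $1$-DP randomized response whether the record is in the sample. Taken alone, round $i$ is $2^{1-i}$-DP by amplification, and these losses sum to at most $2$. Yet $k$ consecutive answers ``yes'' are at least $(e/2)^k$ times more likely with the record than without it.
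\end{example}

\subsection{Space Overhead}

The thresholds applied to the sample satisfy $q_i\theta_i<\kappa/\gamma$. The test that triggers recomputation therefore keeps the optimum of the sample at $O(\kappa/\gamma)$. A graph with this optimum has $O(n\kappa/\gamma)$ edges.

\section{Related Works}

\paragraph{Streaming Algorithms.}
That uniform edge sampling preserves densest subgraphs was shown in \cite{MTVV15,EHW16}, and our union bound over vertex sets follows those papers. Assigning geometric levels to items and discarding the lowest level when the sample overflows is Wegman's adaptive sampling \cite{Fla90}. The privacy of that sketch for counting distinct elements is studied in \cite{DTT22}.

\paragraph{Continual Release Model.}
Updating an output only when a private test demands it goes back to \cite{DNPR10}. Fichtenberger, Henzinger, and Ost \cite{FHO21} track monotone graph statistics by placing the value between two consecutive thresholds, as we do. There are two recent general reductions. Gogate, Tomashevsky, and Zhou \cite{GTZ26} privatize streaming estimates of monotone statistics, and release numbers rather than solutions. Chaturvedi, Henzinger, and Upadhyay \cite{CHU26} reduce continual optimization to the static case, with an additive term that is cubic in the logarithm of the time. Neither states the bounds above, and we know of no proof of the theorem other than that of \cite{Zho25}.

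\paragraph{Private Graph Algorithms.}
The static algorithms that we plug in are those of \cite{DLR+22,DLL23,DKLV25}. The recent preprint \cite{HPR26} gives a pure-DP static algorithm with purely additive error $O(\log n/\eps)$. We have not checked its space usage and do not rely on it.

\paragraph{Amplification by Subsampling.}
The standard proof of amplification compares a run with the run in which one record is not sampled \cite{KLNRS11,BBG18,Ste22}. Our privacy proof makes the same comparison, with a geometric level in place of a single coin.

\section{Preliminaries}

\subsection{Setting \& Notation}

The vertex set $V$ is public and has size $n\ge2$. For nonempty $X\subseteq V$, the density $\rho_G(X)$ is the number of edges of $G$ inside $X$ divided by $|X|$. We write $\OPT(G)=\max_X\rho_G(X)$. One edge changes $\OPT$ by at most $1$. A set $S$ is a \emph{$(\beta,\zeta)$-approximate densest subgraph} of $G$ if $\rho_G(S)\ge\OPT(G)/\beta-\zeta$.

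The model is that of \cite{Zho25}. A stream $u_1,\dots,u_T$ is fixed in advance, and $T\le n^{\bar c}$ for a constant $\bar c$. Each update is an edge or the empty update $\bot$, and edges may repeat. Let $G_t$ be the simple graph of the edges inserted up to time $t$, and let $\rho_t=\OPT(G_t)$. A nonempty initial graph is handled by inserting its edges first, which adds at most $n^2$ steps. Space is measured in words, and an edge or a real number takes $O(1)$ words.

\subsection{Differential Privacy \& Continual Release}

For distributions $P,Q$, we write $P\approx_{\eps,\delta}Q$ if every event $Y$ satisfies both $P(Y)\le e^\eps Q(Y)+\delta$ and $Q(Y)\le e^\eps P(Y)+\delta$.

\begin{definition}
A static algorithm is \emph{$(\eps,\delta)$-DP} if its output distributions on any two graphs that differ in one edge satisfy $P\approx_{\eps,\delta}Q$. A continual release algorithm is \emph{$(\eps,\delta)$-DP} if the same holds for its whole output sequence on any two streams that differ in one update.
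\end{definition}

\subsection{Differential Privacy Tools}

\begin{theorem}[Basic composition; {\cite{DL09}, \cite[Theorem 3.16 and Appendix B]{DR14}}]\label{thm:comp}
Let two experiments each draw $Z_1,\dots,Z_k$ in order. Suppose that, for every $i$ and every history $Z_1,\dots,Z_{i-1}$, their two distributions for $Z_i$ are $\approx_{\eps_i,\delta_i}$. Then the distributions of $(Z_1,\dots,Z_k)$, and of any function of it, are $\approx_{\sum\eps_i,\sum\delta_i}$.
\end{theorem}

\subsubsection{Sparse Vector Technique}

An instance $\SVT(\eps_0,\tau)$ first draws $\xi\sim\Lap(2/\eps_0)$. On each query value $x$ it draws a fresh $\nu\sim\Lap(4/\eps_0)$. If $x+\nu\ge\tau+\xi$, it answers ``above'' and halts. Otherwise it answers ``below''.

\begin{theorem}[{\cite[Theorem 3.23]{DR14}}]\label{thm:svt}
If two sequences of query values differ by at most $1$ in each position, then the two distributions of the answers of $\SVT(\eps_0,\tau)$ are $\approx_{\eps_0,0}$.
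\end{theorem}

Tail bounds and the static algorithms are recorded in the appendices.

\section{Algorithm}

We make the same assumption as \cite[Assumption 5.1]{Zho25}.

\begin{assumption}\label{ass:static}
Let $\alpha\in[0,1]$. There is a static $(\eps,\delta)$-DP algorithm $\cA$ that uses $O(n+m)$ space on graphs with $m$ edges. For any desired constant $c$, it returns a $\bigl(1+\alpha,\,O(\zeta(n,\eps,\delta,\alpha))\bigr)$-approximate densest subgraph with probability at least $1-n^{-c}$. The hidden constant may depend on $c$.
\end{assumption}

\paragraph{Notation.}
Fix a target failure probability $n^{-c}$, and let $C$ be a large constant depending on $c$, $\bar c$ and $\cA$. Set
\begin{equation}\label{eq:params}
\gamma=\frac{\eta}{24},\qquad
\Upsilon\ge\frac{40}{\gamma},\qquad
\kappa=C\left(\zeta\Bigl(n,\frac\eps\Upsilon,\frac\delta\Upsilon,\alpha\Bigr)+\frac{\Upsilon\ln n}{\eps}\right)\ge1 .
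\end{equation}
For $i\ge0$, the rates and thresholds are $q_i=(1+\gamma)^{-i}$ and $\theta_i=\frac\kappa\gamma\bigl((1+\gamma)^i-1\bigr)$. Direct substitution gives
\begin{equation}\label{eq:schedule}
\frac{\kappa}{q_i}=\kappa+\gamma\theta_i=\theta_{i+1}-\theta_i,
\qquad q_i\theta_i<\frac\kappa\gamma,
\qquad \theta_n\ge n .
\end{equation}
Each time $t$ receives an independent \emph{level} $\ell_t\in\{0,\dots,n\}$, with $\Pr[\ell_t\ge i]=q_i$ for $0\le i\le n$.

\begin{algorithm}[ht]
\caption{Continual release of a densest subgraph}\label{alg:main}
\DontPrintSemicolon
$i\gets1$, \ $F\gets\varnothing$, \ $S\gets V$; \ start $\SVT(\eps/\Upsilon,\,q_1\theta_1)$\;
\For{$t=1,\dots,T$}{
  draw the level $\ell_t$\;
  \If{$u_t\ne\bot$}{
    delete $u_t$ from $F$ if it is present\;
    \lIf{$\ell_t\ge i$}{store $u_t$ in $F$ with level $\ell_t$}
  }
  \While{$i\le n$ and the current \SVT\ answers ``above'' on $\OPT(V,F)$}{
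    $S\gets\cA(V,F)$, run with privacy parameters $(\eps/\Upsilon,\delta/\Upsilon)$\;
    $i\gets i+1$; \ delete from $F$ all edges of level less than $i$\;
    start a fresh $\SVT(\eps/\Upsilon,\,q_i\theta_i)$\;
  }
  release $S$\;
}
\end{algorithm}

\paragraph{Algorithm Description.}
\emph{Round $i$} is the period during which the counter of Algorithm~\ref{alg:main} equals $i$. Let $H_{t,i}$ consist of the edges of $G_t$ whose latest insertion up to time $t$ has level at least $i$. By construction, the stored graph $(V,F)$ is $H_{t,i}$ whenever it is used at time $t$ in round $i$. After round $n$, the set $F$ stays empty and $S$ no longer changes.

The graphs $H_{t,i}$ depend only on the stream and the levels. Distinct edges have distinct insertion times, so for fixed $t$ and $i\le n$, the graph $H_{t,i}$ contains each edge of $G_t$ independently with probability $q_i$.

\section{Analysis}

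\begin{theorem}\label{thm:main}
Let $\eta,\eps\in(0,1)$ and $\delta,\alpha\in[0,1]$, and suppose Assumption~\ref{ass:static} holds. Take any $\Upsilon\ge960/\eta$ and define $\kappa$ by \eqref{eq:params}. Then Algorithm~\ref{alg:main} is $(\eps,\delta)$-DP. With probability at least $1-n^{-c}$, it releases a $\bigl((1+\eta)(1+\alpha),\,7\kappa\bigr)$-approximate densest subgraph of $G_t$ at every $t\in[T]$ and uses $O(n\kappa/\eta)$ space.
\end{theorem}

The choice $\Upsilon=\frac{960}{\eta}\ln\frac e\eta$ gives \cite[Theorem 6.1]{Zho25}. The choice $\Upsilon=960/\eta$ removes the logarithm. With this second choice, the static algorithms of Appendix~\ref{app:static} give the following bounds after $\eta$ is rescaled by a constant. The first two prove Theorem~\ref{thm:informal}.
\begin{itemize}[nosep]
\item From \cite{DLL23}: $\eps$-DP, factor $2+\eta$, additive error $O(\frac{\log n}{\eps\eta})$.
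\item From \cite{DKLV25}: $(\eps,\delta)$-DP, factor $1+\eta$, additive error $O\bigl(\frac1{\eps\eta}\sqrt{\log n\,\log\frac{n}{\eta\delta}}\bigr)$.
\item From \cite{DLR+22}: $\eps$-DP, factor $1+\eta$, additive error $O(\frac{\log^4n}{\eps\eta^4})$.
\end{itemize}
In each case the space bound is $n/\eta$ times the bound on the additive error.\footnote{For the third algorithm, \cite{Zho25} lists the space with $\eta^4$ in the denominator. The bound $O(n\kappa/\eta)$ of its theorem gives $\eta^5$, as ours does.} The three subsections below prove the three claims of Theorem~\ref{thm:main}.

\subsection{Privacy}

\begin{theorem}\label{thm:privacy}
Algorithm~\ref{alg:main} is $(\eps,\delta)$-DP.
\end{theorem}

Let $Z_i=(t_i,S_i)$ be the time at which round $i$ ends and the set computed then. If the round never ends or never starts, let $Z_i=\bot$. The \emph{transcript} $(Z_1,\dots,Z_n)$ determines all releases, so it is enough to show that the transcript is private. Put $a=2\eps/\Upsilon$ and $d=\delta/\Upsilon$. We begin with the levels fixed.

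\begin{lemma}\label{lem:fixed}
Fix two choices of a stream and its levels, with samples $H_{t,i}$ and $H'_{t,i}$, and an integer $L\ge0$. Suppose $H_{t,i}$ and $H'_{t,i}$ differ in at most one edge for all $t$ and all $i\ge1$, and are equal for $i>L$. Then the two transcript distributions are $\approx_{aL,\,dL}$.
\end{lemma}

\begin{proof}
Fix $Z_1,\dots,Z_{i-1}$. If round $i$ starts, it runs a fresh \SVT\ on the values $\OPT(H_{t,i})$ for $t=t_{i-1},\dots,T$, where $t_0=1$. If this instance halts at time $t_i$, the round runs $\cA$ on $H_{t_i,i}$. By Theorem~\ref{thm:svt}, Assumption~\ref{ass:static} and Theorem~\ref{thm:comp}, the two distributions of $Z_i$ are $\approx_{a,d}$. For $i>L$ they are identical. Now apply Theorem~\ref{thm:comp} across the rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:privacy}]
First suppose the two streams differ only at time $r$, where one has an edge $f$ and the other has $\bot$. Let $s$ be the time of the last insertion of $f$ before $r$, or $s=r$ if there is none. Use the same levels for both streams, condition on all of them except $\ell_s$ and $\ell_r$, and put $L=\max(\ell_s,\ell_r)$. Let $P$ and $P'$ be the resulting transcript distributions.

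\emph{A common reference.} If $\ell_s$ and $\ell_r$ are reset to $0$, then in both streams $f$ is missing from every round's sample from time $s$ until its first insertion after $r$, if any. The two streams then have identical samples, and hence a common transcript distribution $R$. This distribution does not depend on $\ell_s$ or $\ell_r$.

In either stream, the reset affects only the edge $f$, and only in the samples with $i\le L$. So Lemma~\ref{lem:fixed} gives, for every event $Y$,
\[
e^{-aL}R(Y)-dL\;\le\;P(Y\mid\ell_s,\ell_r)\;\le\;e^{aL}R(Y)+dL,
\]
and the same for $P'$. Let $M=\E\,e^{aL}$ and $D=d\,\E L$. Jensen's inequality gives $\E\,e^{-aL}\ge1/M$. Averaging over $\ell_s,\ell_r$ shows that $P(Y)$ and $P'(Y)$ both lie between $R(Y)/M-D$ and $MR(Y)+D$. Therefore
\begin{equation}\label{eq:compare}
P(Y)\le M^2P'(Y)+(M^2+1)D,
\end{equation}
and likewise with $P$ and $P'$ exchanged.

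\emph{The two moments.} Since $\Pr[L\ge i]\le2(1+\gamma)^{-i}$, we have $\E L\le2/\gamma$ and so $D\le\delta/20$. Also $e^a-1\le2a\le\eps\gamma/10$, which gives
\[
M=1+(e^a-1)\sum_{i\ge1}e^{a(i-1)}\Pr[L\ge i]
\le1+\frac{2(e^a-1)}{1+\gamma-e^a}
\le1+\frac{2\eps}{9}\le e^{\eps/4}.
\]
By \eqref{eq:compare}, $P\approx_{\eps/2,\,\delta/3}P'$. Averaging over the remaining levels preserves this relation.

Finally, if the streams have two different edges at time $r$, pass through the stream that has $\bot$ there. The two steps together cost $\bigl(\eps,(1+e^{\eps/2})\delta/3\bigr)$, and $1+e^{\eps/2}<3$.
\end{proof}

\subsection{Approximation}

\begin{theorem}\label{thm:approx}
With probability at least $1-n^{-c}$, the set $S$ released at each time $t$ satisfies
\[
\rho_{G_t}(S)\ge\frac{\rho_t}{(1+\eta)(1+\alpha)}-7\kappa .
\]
\end{theorem}

\subsubsection{Uniform Subsampling}

One event controls all the randomness. Its sampling part covers every pair $(t,i)$, so it does not matter which pairs the algorithm visits.

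\begin{lemma}\label{lem:good}
For $C$ large enough, the following all hold with probability at least $1-n^{-c}$.
\begin{enumerate}[(i),nosep]
\item Every \SVT\ comparison has $|\xi|+|\nu|\le\kappa$.
\item Every call to $\cA$ returns a $(1+\alpha,\kappa)$-approximate densest subgraph of its input.
\item For all $t\in[T]$, $i\in[n]$ and nonempty $X\subseteq V$,
\[
\bigl|\rho_{H_{t,i}}(X)-q_i\rho_{G_t}(X)\bigr|\le\gamma q_i\rho_{G_t}(X)+\kappa .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At most $T+2n+1$ Laplace variables are drawn, each of scale at most $4\Upsilon/\eps$. By Fact~\ref{fact:tails}, each exceeds $\kappa/2$ in absolute value with probability at most $n^{-C/8}$.

(ii) There are at most $n$ calls, each with fresh coins. Apply Assumption~\ref{ass:static} with failure probability $n^{-c-3}$.

(iii) Fix $t,i,X$. The number of edges of $H_{t,i}$ inside $X$ is binomial with mean $\mu=q_i\rho_{G_t}(X)|X|$. The claimed bound allows it to deviate by $\lambda=\gamma\mu+\kappa|X|$. Since $2\mu+\lambda\le3\lambda/\gamma$ and $\gamma\kappa\ge40C\ln n$, Fact~\ref{fact:tails} bounds the failure probability by
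\[
2e^{-\gamma\lambda/3}\le2e^{-\gamma\kappa|X|/3}\le2n^{-C|X|}.
\]
There are at most $n^k$ sets of size $k$, so the total over $t,i,X$ is at most $2Tn\sum_{k\ge1}n^{(1-C)k}\le4Tn^{2-C}$.

As $T\le n^{\bar c}$, a large enough $C$ makes each of the three failure probabilities at most $n^{-c}/3$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:approx}}

\begin{proof}
Assume the event of Lemma~\ref{lem:good}. Fix $t$, and let $j$ be the number of rounds completed by the end of step $t$. We compare both $\rho_t$ and $\rho_{G_t}(S)$ with $\theta_j$.

\emph{The optimum is not much larger than $\theta_j$.} We claim that
\begin{equation}\label{eq:upper}
\theta_j\ge(1-5\gamma)\rho_t-4\kappa .
\end{equation}
If $j=n$, this follows from $\theta_n\ge n\ge\rho_t$. Otherwise step $t$ ended with the answer ``below'' in round $j+1$. Applying (iii) to a densest subgraph of $G_t$, and then (i), we get
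\[
(1-\gamma)q_{j+1}\rho_t-\kappa\le\OPT(H_{t,j+1})\le q_{j+1}\theta_{j+1}+\kappa .
\]
Divide by $q_{j+1}$ and use \eqref{eq:schedule} twice:
\[
(1-\gamma)\rho_t\le(1+2\gamma)\theta_{j+1}+2\kappa
=(1+2\gamma)\bigl((1+\gamma)\theta_j+\kappa\bigr)+2\kappa
\le(1+4\gamma)\theta_j+4\kappa .
\]
This implies \eqref{eq:upper}, because $(1-\gamma)/(1+4\gamma)\ge1-5\gamma$.

\emph{The released set is not much worse than $\theta_j/(1+\alpha)$.} We claim that
\begin{equation}\label{eq:lower}
\rho_{G_t}(S)\ge\frac{1-7\gamma}{1+\alpha}\,\theta_j-3\kappa .
\end{equation}
If $j=0$, this is trivial. Otherwise $S$ was computed from $H=H_{s,j}$ at some time $s\le t$, after the answer ``above''. By (i), $\OPT(H)\ge q_j\theta_j-\kappa$. By (iii) and then (ii),
\[
(1+\gamma)q_j\rho_{G_s}(S)\ge\rho_H(S)-\kappa\ge\frac{\OPT(H)}{1+\alpha}-2\kappa\ge\frac{q_j\theta_j}{1+\alpha}-3\kappa .
\]
Divide by $q_j$ and use \eqref{eq:schedule} and $\alpha\le1$:
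\[
(1+\gamma)\rho_{G_s}(S)\ge\frac{\theta_j}{1+\alpha}-3\gamma\theta_j-3\kappa\ge\frac{1-6\gamma}{1+\alpha}\,\theta_j-3\kappa .
\]
This implies \eqref{eq:lower}, because $G_s\subseteq G_t$ and $(1-6\gamma)/(1+\gamma)\ge1-7\gamma$.

Substituting \eqref{eq:upper} into \eqref{eq:lower} gives $\rho_{G_t}(S)\ge\frac{1-12\gamma}{1+\alpha}\rho_t-7\kappa$. Finally, $1-12\gamma=1-\eta/2\ge1/(1+\eta)$.
\end{proof}

\begin{remark}
The algorithm of \cite{Zho25} also publishes an estimate of $\rho_t$. Ours can publish $\theta_j$ at no privacy cost, since $j$ is determined by the transcript. For $j\ge1$, (i) and (iii) give $q_j\theta_j-\kappa\le\OPT(H)\le(1+\gamma)q_j\rho_t+\kappa$, and so $(1-2\gamma)\theta_j\le(1+\gamma)\rho_t+2\kappa$. Together with \eqref{eq:upper}, this yields $\rho_t/(1+\eta)-4\kappa\le\theta_j\le(1+\eta)\rho_t+3\kappa$ for every $j\ge0$.
\end{remark}

\subsection{Space}

\begin{theorem}\label{thm:space}
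On the event of Lemma~\ref{lem:good}, Algorithm~\ref{alg:main} uses $O(n\kappa/\eta)$ space.
\end{theorem}

\begin{proof}
At the end of a step, either $i=n+1$ and $F$ is empty, or the last answer was ``below''. In the second case, (i) and \eqref{eq:schedule} give
\[
|F|/n\le\OPT(V,F)\le q_i\theta_i+\kappa\le2\kappa/\gamma .
\]
A step adds at most one edge, so $|F|\le2n\kappa/\gamma+1$ at all times. Storing $F$ with its levels, running $\cA$, and computing $\OPT(V,F)$ by Theorem~\ref{thm:exact} each take $O(n+|F|)$ space.
\end{proof}

Theorems~\ref{thm:privacy}, \ref{thm:approx} and~\ref{thm:space} together prove Theorem~\ref{thm:main}.

\section{Conclusion}

One sample, thinned on a fixed schedule, is enough to reduce continual release of densest subgraphs to the static private problem, with a privacy budget of $\Theta(\eps\eta)$ per static call. Our privacy proof uses nothing about density except that the optimum has sensitivity at most $1$. It should therefore be useful for other monotone problems that are preserved by uniform sampling. We do not know whether the remaining factor of $1/\eta$ in the additive error is necessary. The question from \cite{Zho25} of whether the space must grow with $1/\eps$ is also not addressed here.

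\appendix

\section{Deferred Preliminaries}

\begin{fact}\label{fact:tails}
Let $\lambda>0$. If $\nu\sim\Lap(b)$, then $\Pr[|\nu|\ge\lambda]=e^{-\lambda/b}$. If $B$ is binomial with mean $\mu$, then by \cite[Theorem 2.1]{JLR00},
\[
\Pr[|B-\mu|\ge\lambda]\le2\exp\Bigl(-\frac{\lambda^2}{2\mu+\lambda}\Bigr).
\]
\end{fact}

\section{Private Static Densest Subgraph}\label{app:static}

The following algorithms satisfy Assumption~\ref{ass:static}. We quote them, including their $O(n+m)$ space bounds, in the form recorded in \cite[Appendix B]{Zho25}. They are needed only to instantiate Theorem~\ref{thm:main}.
\begin{itemize}[nosep]
\item \cite[Theorem 6.1]{DLL23}: $\delta=0$, $\alpha=1$, and $\zeta=\frac1\eps\log n$.
\item \cite[Theorem 3.6]{DKLV25}: $\delta>0$, $\alpha=0$, and $\zeta=\frac1\eps\sqrt{\log n\,\log(n/\delta)}$.
\item \cite[Theorem 5.1]{DLR+22}: $\delta=0$, any $\alpha\in(0,1)$, and $\zeta=\frac{\log^4n}{\eps\alpha^3}$.
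\end{itemize}

\section{The Density of the Densest Subgraph}

\begin{theorem}[\cite{Gol84}]\label{thm:exact}
For a graph $G$ with $n$ vertices and $m$ edges, $\OPT(G)$ can be computed exactly by a sequence of maximum flow computations, in polynomial time and $O(n+m)$ space.
\end{theorem}

\end{document}
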